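\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem*{thone}{Theorem 1}
\newtheorem*{thtwo}{Theorem 2}

\title[Quantum ergodicity without time averages]
{Quantum ergodicity of $C^*$ dynamical systems without time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Our aim in this note is to give a short proof of Zelditch's quantum
ergodicity theorem for $C^*$ dynamical systems [Z.2, Theorem 1].  The proof
uses the definition of an extreme point, the weak$^*$ compactness of the set
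of states, and Markov's inequality.  It involves no ergodic theorem and no
average over the group.  It also gives somewhat more than the original
statement: the classical limit need not be abelian or $G$-abelian, and one
set of states has density one for all admissible densities at once.

We first recall the problem, leaving the precise definitions to \S1.  The
model result is due to Shnirelman, Zelditch and Colin de Verdi\`ere ([Sn],
[Z.1], [CV]; see [N] for a recent account).  On a compact Riemannian manifold
with ergodic geodesic flow, the states $A\mapsto(A\varphi_j,\varphi_j)$
defined by an orthonormal basis of Laplace eigenfunctions converge to the
Liouville state along a subsequence of density one.

In [Z.2] the pseudodifferential operators and the wave group are replaced by
a {\it quantized Gelfand-Segal (GS) system} $(\A,G,\alpha)$.  The
eigenfunctions become the normal ergodic states $\rho$, each of which has an
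energy $E(\rho)$.  Their average $\omega_E$ over energies at most $E$ is
assumed to converge to a {\it classical limit state} $\omega$.  An invariant
state is called {\it ergodic} if it is an extreme point of the set of
invariant states.  When there are multiplicities, $\omega_E$ can be
decomposed into normal ergodic states in many ways, and each choice $\nu$ of
decomposition defines an {\it admissible density} $D^*_\nu$.

\begin{thone}
Let $(\A,G,\alpha)$ be a quantized GS system whose classical limit state
$\omega$ is ergodic.  Then there is a set $\Ss$ of normal ergodic states
such that:

(a) $D^*_\nu(\Ss)=1$ for every admissible density $D^*_\nu$;

(b) $\rho\to\omega$ in the weak$^*$ topology as $E(\rho)\to\infty$ with
$\rho\in\Ss$.
\end{thone}

In [Z.2] the system is assumed in addition to be quantized abelian or
$G$-abelian, and $\Ss$ is allowed to depend on $\nu$.  The proof there starts
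from the time averages $\langle A\rangle_T$ of an observable over large
subsets of the amenable group $G$.  Invariance and the Schwarz inequality
bound the limiting variance of $\rho(A)$ by
\begin{equation}\tag{0.1}
\omega\bigl[(\langle A\rangle_T-\omega(A))^*
(\langle A\rangle_T-\omega(A))\bigr].
\end{equation}
To make (0.1) small one passes to the Gelfand-Segal representation of
$\omega$, and quotes both the uniqueness of the vacuum for ergodic
$G$-abelian pairs and the mean ergodic theorem.  A set of density one is then
pieced together for each observable, and a diagonal argument merges these
sets.  The variants for the Laplacian in [Z.3] and [Ri] likewise rest on time
averages and an ergodic theorem.

Our proof goes as follows.  Fix $A=A^*$.  For each $\rho$, sort the pair
$\{\rho,\omega\}$ according to the values of the two states on $A$.  Average
the upper members, and average the lower members.  This gives two invariant
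states whose midpoint tends to $\omega$, so by extremality both tend to
$\omega$.  But their difference, evaluated at $A$, is exactly the mean of
$|\rho(A)-\omega(A)|$.  After this, $\Ss$ can be written down in one formula.

The idea that extremality should be responsible for the theorem is
Zelditch's.  It is stated in the introduction to [Z.2], along with the
suggestion that a more general theorem might hold, and it is presented as a
heuristic in the surveys [Z.3] and [Z.4].  The principle behind it is also
well known in convexity theory, as Bauer's theorem that an extreme point has
only one representing measure [P, Proposition 1.4], and as the fact that weak
convergence to extreme values forces strong convergence in $L^1$ ([V], [B]).
Indeed, our Lemma 2.1 could be deduced from Bauer's theorem together with the
compactness of the space of probability measures on the state space, so we
claim no novelty for its statement.  The sorting argument replaces both of
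those tools, and proves the lemma outright from two identities.  Our formula
for $\Ss$ is a compressed form of the Koopman--von Neumann lemma [K.vN],
applied to the usual metric on states.

The operator form of quantum ergodicity [Z.2, Theorem 2] also follows without
any commutativity assumption.  Here $\langle A\rangle$ is the weak operator
limit of $\langle A\rangle_T$.

\begin{thtwo}
Under the hypotheses of Theorem 1, for each $A\in\A$ the operator
$K=\langle A\rangle-\omega(A)I$ satisfies $\omega_E(K^*K)\to0$ as
$E\to\infty$.
\end{thtwo}

Both theorems are proved in \S2.  In \S3 we recover the case of the
Laplacian, and we give a system which is covered by Theorem 1 although (0.1)
does not tend to zero.

\section{Quantized Gelfand-Segal systems and their densities}

This section contains only the definitions of [Z.2, \S1], in a notation
suited to the proof.

Let $\A$ be a unital separable $C^*$ algebra of operators on a Hilbert space
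$\Hh$, containing the compact operators $\Kk$.  Let $U$ be a unitary
representation of $G$ on $\Hh$ such that the maps $\alpha_g(A)=U_g^*AU_g$
preserve $\A$.  We write $\I$ for the set of $\alpha$-invariant states of
$\A$, with the weak$^*$ topology.  It is convex, and it is compact by the
Banach--Alaoglu theorem.  Ergodicity of $\omega\in\I$ means that
\begin{equation}\tag{1.1}
\beta^+,\beta^-\in\I,\quad \beta^++\beta^-=2\omega
\quad\Longrightarrow\quad \beta^+=\beta^-=\omega .
\end{equation}
Integrals of states are taken one observable at a time.  For instance, the
{\it barycenter} of a Borel probability measure $\mu$ on $\I$ is the
functional $A\mapsto\int\rho(A)\,d\mu(\rho)$.  Any probability average of
invariant states is linear, positive, normalized and invariant, so it again
belongs to $\I$.

The group $G$ is a product of $\R^n\times T^m\times\Z^k$ with a compact
semi-simple Lie group.  The representation $U$ is assumed to have an isotypic
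decomposition $\Hh=\bigoplus_{\sigma\in\hat U}\Hh_\sigma$, with finite rank
projections $\Pi_\sigma$ and multiplicities $m(\sigma)$.  Each
$\sigma\in\hat U$ has an energy $\delta(\sigma)\geq0$, which measures its
distance from the trivial representation.  The energies are unbounded, and
only finitely many $\sigma$ have energy below a given bound.  Throughout, the
parameter $E$ is at least the lowest energy.

Let $S_\sigma\subset\I$ be the compact set of states $A\mapsto\Tr(PA)/\Tr P$,
where $P$ is the projection onto an irreducible subspace of $\Hh_\sigma$.
The set of normal ergodic states is $X=\bigsqcup_\sigma S_\sigma$, and
$E(\rho)=\delta(\sigma)$ for $\rho\in S_\sigma$.  The {\it microcanonical
ensemble} $\omega_E$ is defined by
$$\omega_\sigma(A)=\frac{\Tr(\Pi_\sigma A)}{\rank\Pi_\sigma},\qquad
N(E)=\sum_{\delta(\sigma)\leq E}w_\sigma,\qquad
\omega_E=\frac1{N(E)}\sum_{\delta(\sigma)\leq E}w_\sigma\,\omega_\sigma .$$
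Two choices of weights are considered in [Z.2], namely
$w_\sigma=\rank\Pi_\sigma$ and $w_\sigma=m(\sigma)$.  We fix either one; the
proofs are the same for both.

\subsection*{(1.2) Definition}
The system $(\A,G,\alpha)$ is a {\it quantized GS system} if $\omega_E$ has a
weak$^*$ limit $\omega$ as $E\to\infty$.

\medskip
The definition in [Z.2] also includes a regularity condition on the growth of
the multiplicities.  We omit it because we will not need it.

\subsection*{(1.3) Definition}
A family $\nu=\{\nu_\sigma\}$ is {\it admissible} if each $\nu_\sigma$ is a
Borel probability measure on $S_\sigma$ with barycenter $\omega_\sigma$.  We
then put
$$\mu^\nu_E=\frac1{N(E)}\sum_{\delta(\sigma)\leq E}w_\sigma\,\nu_\sigma,
\qquad D^*_\nu(\Ss)=\lim_{E\to\infty}\mu^\nu_E(\Ss)\quad(\Ss\subset X),$$
whenever the limit exists.

\medskip
For example, one obtains an admissible family by splitting each $\Hh_\sigma$
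into $m(\sigma)$ orthogonal irreducible subspaces and giving equal mass to
the corresponding states.

The proof of Theorem 1 uses only the following immediate consequence of these
definitions:
\begin{equation}\tag{1.4}
\mu^\nu_E \text{ is a probability measure on }\{\rho\in X:E(\rho)\leq E\}
\text{ with barycenter }\omega_E .
\end{equation}
In particular, the structure of $G$ plays no part in it.

\section{Proofs of the quantum ergodicity theorems}

We begin with the only step in which ergodicity is used.

\subsection*{(2.1) Lemma}
{\it Let $\omega\in\I$ be ergodic, and let $\mu_n$ be Borel probability
measures on $\I$ whose barycenters $\beta_n$ tend to $\omega$.  Then for
every self-adjoint $A\in\A$,}
$$\lim_{n\to\infty}\int|\rho(A)-\omega(A)|\,d\mu_n(\rho)=0 .$$

\begin{proof}
For $\rho\in\I$ put
$$(\rho^+,\rho^-)=
\begin{cases}
(\rho,\omega)&\text{if }\rho(A)\geq\omega(A),\\
(\omega,\rho)&\text{if }\rho(A)<\omega(A).
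\end{cases}$$
The averages $\beta_n^\pm=\int\rho^\pm\,d\mu_n(\rho)$ belong to $\I$, and
they satisfy
\begin{gather}
\beta_n^++\beta_n^-=\beta_n+\omega,\tag{2.2}\\
\beta_n^+(A)-\beta_n^-(A)=\int|\rho(A)-\omega(A)|\,d\mu_n(\rho).\tag{2.3}
\end{gather}
By (2.2), any cluster point $(\beta^+,\beta^-)$ of the sequence
$(\beta_n^+,\beta_n^-)$ has $\beta^++\beta^-=2\omega$, so it equals
$(\omega,\omega)$ by (1.1).  As $\I\times\I$ is compact, it follows that
$\beta_n^\pm\to\omega$.  Hence the left side of (2.3) tends to zero.
\end{proof}

\subsection*{Proof of Theorem 1}
Choose a dense sequence $\{A_j\}$ in the self-adjoint part of the unit ball
of $\A$, and set
$$r(\rho)=\sum_{j=1}^\infty2^{-j}|\rho(A_j)-\omega(A_j)|,\qquad
\epsilon(E)=\sup_{E'\geq E}\ \sup_{\nu}\
\Bigl(\int r\,d\mu^\nu_{E'}\Bigr)^{1/2},$$
where $\nu$ runs over the admissible families.  The function $r$ is
continuous, with $0\leq r\leq2$, and $\epsilon$ is non-increasing.  By (1.4),
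Lemma 2.1 applies to $\mu_n=\mu^{\nu(n)}_{E_n}$ for any $E_n\to\infty$ and
any admissible families $\nu(n)$.  Since the series for $r$ converges
uniformly, it gives $\int r\,d\mu_n\to0$.  Therefore $\epsilon(E)\to0$.  We
define
\begin{equation}\tag{2.4}
\Ss=\{\rho\in X:\ r(\rho)\leq\epsilon(E(\rho))\}.
\end{equation}
This set meets each $S_\sigma$ in a closed set, so it is measurable.

(a) If $\rho\in X\setminus\Ss$ and $E(\rho)\leq E$, then
$r(\rho)>\epsilon(E(\rho))\geq\epsilon(E)$.  So for every admissible $\nu$,
(1.4) and Markov's inequality give
$$\mu^\nu_E(X\setminus\Ss)\leq\mu^\nu_E\{r>\epsilon(E)\}\leq\epsilon(E)
\longrightarrow0 .$$
(If $\epsilon(E)=0$, the second inequality holds because $r=0$ almost
everywhere.)

(b) If $A=A^*$, $\|A\|\leq1$ and $\rho\in\Ss$, then for every $j$,
$$|\rho(A)-\omega(A)|\leq2\|A-A_j\|+2^j\epsilon(E(\rho)).$$
Let $E(\rho)\to\infty$, and then take $A_j$ close to $A$.  Since such $A$
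span $\A$, this proves (b). \qed

\subsection*{(2.5) Remark}
The localized version of the theorem [Z.2, (2.22)], in which one averages
along a ray $L$ of representations, needs no separate argument.  Property
(1.4) still holds if $\hat U$ is replaced by $\hat U\cap L$ throughout.  So
the same proof applies whenever the restricted ensembles converge to an
ergodic state.

\medskip
We pass from Lemma 2.1 to Theorem 2 as in [Z.2], by diagonalizing the time
average.

\subsection*{Proof of Theorem 2}
The time average $\langle A\rangle$ commutes with $U(G)$.  Also
$\rho(\langle A\rangle)=\rho(A)$ for $\rho\in X$, since $\rho$ is invariant
and is given by a density matrix of finite rank.

Suppose first that $A=A^*$.  Then $K$ is self-adjoint and commutes with
$U(G)$.  It therefore preserves each $\Hh_\sigma$, and its eigenspaces there
are invariant.  So we may split $\Hh_\sigma$ into orthogonal irreducible
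subspaces on each of which $K$ is a scalar.  Let $\nu$ be the admissible
family defined by these splittings.  Each state $\rho$ charged by $\nu$
satisfies $\rho(K^2)=\rho(K)^2=|\rho(A)-\omega(A)|^2$.  By Lemma 2.1,
$$\omega_E(K^2)=\int|\rho(A)-\omega(A)|^2\,d\mu^\nu_E
\leq2\|A\|\int|\rho(A)-\omega(A)|\,d\mu^\nu_E\longrightarrow0 .$$
For general $A$, its real and imaginary parts give $K=K_1+iK_2$ with $K_1$
and $K_2$ as above, and $K^*K\leq K^*K+KK^*=2(K_1^2+K_2^2)$. \qed

\section{Examples: two systems with $G=\R$}

In both examples $U_t=e^{itH}$, where $H\geq0$ has discrete spectrum.  The
normal ergodic states are the vector states of the unit eigenvectors of $H$,
and the energy is the eigenvalue.

\medskip
\noindent(A) $\A=\overline{\Psi^0(M)}$ and $H=\sqrt\Delta$, where $M$ is a
compact Riemannian manifold without boundary.
\smallskip

We use three standard facts, for which see [Z.3, \S\S1--2].  The principal
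symbol $A\mapsto\sigma_A$ identifies $\A/\Kk$ with $C(S^*M)$.  By Egorov's
theorem, $\alpha_t$ acts on this quotient by the geodesic flow.  By the local
Weyl law, $\omega_E(A)\to\omega(A)=\int\sigma_A\,d\mu_L$, where $\mu_L$ is
the normalized Liouville measure.

Suppose that the geodesic flow is ergodic, and that $\beta^++\beta^-=2\omega$
with $\beta^\pm\in\I$.  Then $0\leq\beta^\pm\leq2\omega$, so the states
$\beta^\pm$ vanish on $\Kk$ and define invariant probability measures on
$S^*M$ dominated by $2\mu_L$.  Their densities with respect to $\mu_L$ are
invariant functions, and hence equal $1$ almost everywhere.  This verifies
(1.1).  Since every orthonormal eigenbasis defines an admissible family,
Theorem 1 gives the theorem of [Sn], [Z.1] and [CV]:

\subsection*{(3.1) Corollary}
{\it If the geodesic flow is ergodic, then every orthonormal basis
$\{\varphi_j\}$ of eigenfunctions has a subsequence of density one along
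which $(A\varphi_j,\varphi_j)\to\int\sigma_A\,d\mu_L$ for all
$A\in\Psi^0(M)$.}

\medskip
Thus neither Birkhoff's nor von Neumann's ergodic theorem is needed, even to
check the hypothesis.

\medskip
\noindent(B) $\A=\Kk+I\otimes M_2(\C)$ on
$\Hh=\ell^2(\{1,2,\dots\})\otimes\C^2$.
\smallskip

Let $f(x)=\log(1+\log(1+\log x))$ for $x\geq1$.  This function increases from
$0$ to $\infty$, and $f(n^2)-f(n)\to0$.  In the standard bases, define
$$H(e_n\otimes v_1)=f(n)\,e_n\otimes v_1,\qquad
H(e_n\otimes v_2)=f(n^2)\,e_n\otimes v_2 .$$
Then $H$ is a compact perturbation of an operator which commutes with
$I\otimes M_2(\C)$.  Hence $\alpha_t$ preserves $\A$, has norm continuous
orbits, and acts trivially on $\A/\Kk=M_2(\C)$.

If $f(k)\leq E<f(k+1)$, there are $k$ basis vectors of the first kind and
$\lfloor\sqrt k\rfloor$ of the second kind with energy at most $E$.  It
follows that $\omega_E\to\omega$, where
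$$\omega(C+I\otimes B)=B_{11}\qquad(C\in\Kk,\ B\in M_2(\C)).$$
This state is ergodic.  Indeed, if $\beta^++\beta^-=2\omega$, then the states
$\beta^\pm$ vanish on $\Kk$ as in (A), and $B\mapsto B_{11}$ is a pure state
of $M_2(\C)$.  So Theorems 1 and 2 apply.  Concretely, the states of the
vectors $e_n\otimes v_1$ with $n$ not a square form a set with properties (a)
and (b).

On the other hand, the Gelfand-Segal representation of $\omega$ is that of
$M_2(\C)$ on $\C^2$, with $\R$ acting trivially.  The vacuum is not unique,
and the pair $(\A,\omega)$ is not $G$-abelian.  For
$A=I\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have
$\omega(A)=0$, $A^2=I$ and $\langle A\rangle_T-A\in\Kk$.  Therefore (0.1)
equals $1$ for every $T$.  The limit on which the time averaging proof
depends is thus false under the hypotheses of Theorem 1 alone.

\end{document}
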